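\documentclass[aps,pra,onecolumn,groupedaddress]{revtex4}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\sech}{sech}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact two-component nonlinear waves of the cubic Boussinesq-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-component vector breather of the general cubic Boussinesq-type equation is known as the first term of a formal expansion. We prove that, at suitable velocities, it approximates an exact solution uniformly in space and for all time. For focusing equations whose dispersion curve is a figure eight, with one explicit exception in the parameters, there are real-analytic two-component breathers that decay exponentially and have no tails. Their limiting velocity is the slope of a bitangent of the dispersion curve. For an open set of linearly stable equations there are exact two-component pulses on the whole space-time plane, with small tails that a conservation law keeps bounded. For a pulse of amplitude $\eps$ the uniform error of the explicit formula is $O(\eps^2)$, and under a nonresonance condition the tails are smaller than any power of $\eps$.

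\vskip+0.2cm
\emph{Keywords:} Two-component nonlinear waves, Exact breathers, Spatial dynamics, Cubic Boussinesq-type equation.
\end{abstract}

\maketitle

\section{Introduction}

Two wave packets with different carriers and a common velocity can bind each other through the nonlinearity of a medium. The result is called a two-component vector breather, or breather molecule. It is usually found by reducing the wave equation to coupled nonlinear Schr\"odinger (NLS) equations. For packets of amplitude $\eps$, the standard justification of such reductions covers times of order $\eps^{-2}$ \cite{KSM}. It does not decide whether a permanent bound state exists. Even a one-component breather generally loses energy by radiation \cite{SK}.

We study this question for the cubic Boussinesq-type equation
\begin{equation}\label{gb}
\alpha U_{tt}+\beta U_{zz}+\gamma U_{zt}+\delta U_{zzzz}+\mu U_{zzzt}+\nu U_{zztt}=-G(U^3)_{zz},\qquad G\neq0,
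\end{equation}
where $U(z,t)$ and the coefficients are real. It contains the cubic Boussinesq equation
\begin{equation}\label{cb}
U_{tt}-U_{zz}-U_{zzzz}+G(U^3)_{zz}=0
\end{equation}
and the modified improved Boussinesq equation
\begin{equation}\label{ib}
U_{tt}-U_{zz}-U_{zztt}+G(U^3)_{zz}=0 .
\end{equation}
Adamashvili \cite{A23} derived for Eq.~\eqref{gb} a pulse made of two carriers under one $\sech$ envelope. Related equations, including sixth-order ones, are treated in Ref.~\cite{Aother}. These derivations are formal and contain no error estimate.

Exact solutions are known in several neighbouring problems. The integrable quadratic Boussinesq equation has explicit breathers \cite{TM}. Breathers exist in periodic media designed so that all time harmonics lie in spectral gaps \cite{BCLS}. For Klein--Gordon equations, Groves and Schneider \cite{GS01} and Lu \cite{Lu} constructed one-carrier pulses with small tails on the whole line. Other constructions hold on long finite intervals \cite{GS08,DPS24}. We take three ideas from this literature: placing the harmonics outside the spectrum \cite{BCLS}, bounding the tails by a definite conserved quantity of the evolution in space \cite{GS01,Lu}, and continuing nondegenerate symmetric solutions of coupled envelope equations \cite{DPS09}.

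Our aim is to construct exact two-component solutions of Eq.~\eqref{gb} that follow the envelope formula for all $z$ and $t$. We do this at velocities for which the two carrier frequencies are commensurate in the frame of the pulse. To our knowledge such solutions have not been obtained before, apart from the integrable modified Korteweg--de Vries case $\alpha=\mu=\nu=0$, which we do not consider.

Section II carries out the reduction with estimates for all remainders. Section III states the resulting existence theorem and verifies its hypotheses for two classes of equations. Section IV treats special cases and the limits of the results.

\section{The exact reduction method}

\subsection{Carrier waves and harmonics}

The dispersion relation of Eq.~\eqref{gb} is
\begin{equation}\label{dis}
\mathcal D(\om,k)\equiv k^2P(\om/k)-k^4Q(\om/k)=0,\qquad
P(c)=\alpha c^2-\gamma c+\beta,\quad Q(c)=\nu c^2-\mu c+\delta .
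\end{equation}
In a frame moving with velocity $v$ we write $d(E,\xi)=\mathcal D(E+v\xi,\xi)$. We make three assumptions.

\textbf{(H1)} $\alpha>0$, the polynomials $P$ and $Q$ have no common zero, and either $\nu<0$ or $\mu=\nu=0\neq\delta$.

\textbf{(H2)} Two points $(k_j,\om_j)$, $j=1,2$, of the dispersion curve, with $k_j>0$ and $\mathcal D_\om\ne0$, have the same group velocity $v$, and $Q(v)\neq0$. For some $\Omega>0$ and coprime odd integers $n_1,n_2$,
\begin{equation}\label{lock}
E_j\equiv\om_j-vk_j=n_j\Omega,\qquad n_1k_2\neq n_2k_1,\qquad
h_j\equiv-\frac{d_{\xi\xi}(E_j,k_j)}{2Gk_j^2}=\frac{\mathcal D_\om\,\om_j''}{2Gk_j^2}>0 .
\end{equation}
Here $\om_j''$ is the second derivative at $k_j$ of the branch $\om(k)$ through $(k_j,\om_j)$.

By (H2), the quartic $d(n\Omega,\cdot)$ has the double root $\pm k_j$ when $n=\pm n_j$. All other real roots of these quartics, for odd $n$, are called \emph{radiation roots}.

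\textbf{(H3)} Either there are no radiation roots, or for every odd $n$ all complex roots other than the double roots just named are simple.

Fix $\kappa_1,\kappa_2\geq1$, which will be the decay rates of the envelopes. For small $\eps>0$ define $V=v+O(\eps^2)$ and $\Omega_\eps=\Omega+O(\eps^2)$ by the linear system
\begin{equation}\label{par}
k_jV+n_j\Omega_\eps=\om_j-\tfrac12\eps^2\kappa_j^2\om_j'',\qquad j=1,2 .
\end{equation}
Put $x=z-Vt$, $\varphi=-\Omega_\eps t$ and $\theta_j=k_jx+n_j\varphi$. For $U=\sum_{n\ \rm odd}u_n(x)e^{in\varphi}$, Eq.~\eqref{gb} becomes
\begin{equation}\label{harm}
d_n(D)u_n=-GD^2(U^3)_n,\qquad D=-i\pa_x,\qquad d_n(\xi)=\mathcal D(n\Omega_\eps+V\xi,\xi).
\end{equation}
Let $g_n(\xi)=-G\xi^2/d_n(\xi)$. We label its poles by $\xi_l$ and its residues by $r_l$. Each label $l$ belongs to one harmonic $n$. Below, $C$ denotes positive constants independent of $\eps$ and $n$.

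Near $k_j$, with $q=\xi-k_j$, Taylor's formula gives
\[
1/g_{n_j}(\xi)=h_j(q^2+\eps^2\kappa_j^2)+O(|q|^3+\eps^2|q|+\eps^4).
\]
The double root therefore splits into two \emph{weak} poles,
\begin{equation}\label{weak}
\xi_l=k_j\pm i\eps\kappa_j+O(\eps^2),\qquad r_l=\pm(2i\eps\kappa_jh_j)^{-1}+O(1).
\end{equation}
The poles near $-k_j$ follow from $g_{-n}(-\xi)=g_n(\xi)$. The remaining nonreal poles are called \emph{strong}.

To treat large $n$, set $E=n\Omega$ and $c=v+E/\xi$. At $\eps=0$ the roots, and the residues at simple roots, are given by
\begin{equation}\label{F}
F(c)\equiv\frac{(c-v)^2P(c)}{Q(c)}=E^2,\qquad r=\frac{GE}{Q(c)F'(c)} .
\end{equation}
As $|E|\to\infty$ the four values of $c$ approach the poles of $F$. There are four cases.
\begin{itemize}
\item At a simple zero of $Q$ we have $|\xi|\asymp|E|$ and $|r|\asymp|E|^{-1}$. Either $\xi$ is real or $|{\rm Im}\,\xi|\asymp|E|$.
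\item At a double zero $c_*$ of $Q$ we have $\xi=E/(c_*-v)\pm\xi_*+o(1)$ and $|r|\asymp1$, with $\xi_*^2$ real and nonzero. The roots are real if $\xi_*$ is real.
\item At infinity, for $\nu<0$, we have $\xi\to\pm i\sqrt{\alpha/|\nu|}$ and $|r|\asymp|E|^{-2}$.
\item At infinity, for $\mu=\nu=0$, we have $\xi^4\sim\alpha E^2/\delta$ and $|r|\asymp|E|^{-1/2}$. Either $\xi$ is real or $|{\rm Im}\,\xi|\asymp|E|^{1/2}$.
\end{itemize}
These are the leading terms of convergent Puiseux series that depend analytically on $v$. They hold uniformly when $(v,\Omega)$ is replaced by $(V,\Omega_\eps)$, and this replacement moves a radiation root by $O(\eps^2|n|)$. When radiation roots exist, (H3) thus gives $|\xi_l|\le C|n|$ and
\begin{equation}\label{roots}
|r_l|\le C,\ \ |{\rm Im}\,\xi_l|\geq C^{-1}\ \ \text{(strong)},\qquad
(C|n|)^{-1}\le|r_l|\le C\ \ \text{(radiation)}.
\end{equation}
In all cases the strong part of $g_n$ has a convolution kernel bounded by $Ce^{-|x|/C}$. For the finitely many $n$ at which strong poles may coincide, this follows by integrating around them on a fixed contour.

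\subsection{The coupled nonlinear Schr\"odinger equations}

The envelopes are functions of $X=\eps x$ and satisfy
\begin{equation}\label{nls}
h_j(\kappa_j^2R_j-R_j'')=3(R_j^2+2R_{3-j}^2)R_j,\qquad j=1,2 .
\end{equation}
We call a real, even, decaying solution \emph{nondegenerate} if both components are nonzero and the linearization of Eq.~\eqref{nls} has no nonzero even solution in $L^2$. Decaying solutions obey $|R_j|\le Ce^{-\kappa_j|X|}$. They extend analytically, with exponential decay, to a complex strip, so their Fourier transforms also decay exponentially.

For $1/2<h_1/h_2<2$ we have the solution used in Ref.~\cite{A23},
\begin{equation}\label{sech}
\kappa_1=\kappa_2=1,\qquad R_j=a_j\sech X,\qquad a_j^2=\tfrac29(2h_{3-j}-h_j).
\end{equation}
Its linearization is $1-\pa_X^2-(2+B)\sech^2X$, where
\[
B=6\begin{pmatrix}a_1^2/h_1&2a_1a_2/h_1\\ 2a_1a_2/h_2&a_2^2/h_2\end{pmatrix}.
\]
The vector $(a_1,a_2)$ is an eigenvector of $B$ with eigenvalue $4$. It gives the operator $L=1-\pa_X^2-6\sech^2X$, whose kernel is spanned by the odd function $\Psi=\sech X\tanh X$. The other eigenvalue is negative because $\det B<0$. It gives an injective operator, since $1-\pa_X^2-2\sech^2X\geq0$. Hence the solution \eqref{sech} is nondegenerate.

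More generally, a nondegenerate solution exists whenever
\begin{equation}\label{exc}
h_1/h_2\neq(2\pm\sqrt3)^3 .
\end{equation}
To see this we use the ``wave and daughter wave'' branch \cite{Yang}. Take $\kappa_1=1$ and $3a^2=2h_1$, and define $s>0$ by $s(s+1)=4h_1/h_2$. At $R=(a\sech X,0)$ and $\kappa_2=s$, the even kernel of the linearization is spanned by $(0,\sech^sX)$. Bifurcation from a simple eigenvalue \cite{CR} gives, for small $b$,
\[
R_2=b\sech^sX+O(b^3),\qquad R_1=a\sech X+\frac{6ab^2}{h_1}u+O(b^4),\qquad \kappa_2^2=s^2+\chi b^2+O(b^4),
\]
where $u$ is the even decaying solution of $Lu=\sech^{2s+1}X$. Solvability at order $b^3$ requires
\[
h_2\chi\int\sech^{2s}X\,dX=3I+48\int u\sech^{2s+1}X\,dX,\qquad I=\int\sech^{4s}X\,dX .
\]
The Wronskian $S=\Psi u'-\Psi'u$ equals $\sech^{2s+2}X/(2s+2)$, and $\sech^{2s+1}X=-S'/\Psi$. Integrating by parts, with $u(0)=-S(0)$, we find
\[
\int u\sech^{2s+1}X\,dX=\frac1{(2s+2)^2}\lim_{X_0\to0^+}\Big[\int_{|X|>X_0}\frac{\sech^{4s}X}{\sinh^2X}\,dX-\frac2{X_0}\Big]=-\frac{sI}{(s+1)^2}.
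\]
Thus $\chi$ vanishes only if $(s+1)^2=16s$. This means $s=(2\pm\sqrt3)^2$, which is the case excluded in \eqref{exc}. Otherwise the critical eigenvalue of the linearization is $-2h_2\chi b^2+O(b^4)$, and the solution is nondegenerate for small $b\neq0$. We fix such a $b$ and rescale $X$ and $R$ so that $\min\kappa_j=1$.

From now on $R$ is any nondegenerate solution with $\kappa_1,\kappa_2\geq1$.

\subsection{The localized part of the pulse}

We first remove the real poles of $g_n$. Put $\psi_l(\xi)=e^{-(\xi-\xi_l)^2/\eps^2}$ for radiation roots and $\psi_l=0$ for the other poles. With $\xi=\eps p$, define the Fourier multipliers
\[
\Gamma=\eps^2\Big(g_n-\sum_{\rm rad}\frac{r_l\psi_l}{\xi-\xi_l}\Big),\qquad
\Gamma_h=\eps^2\Big(g_n-\sum_{\rm rad}\frac{r_l}{\xi-\xi_l}\Big),\qquad
\Gamma_0=\sum_{j,\pm}\frac{\mathbf 1_{n=\pm n_j}}{h_j[\kappa_j^2+(p\mp k_j/\eps)^2]} .
\]
They act on functions $A(X,\varphi)=\sum_n\int\hat A(n,p)e^{i(pX+n\varphi)}dp$. By Section II\,A,
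\begin{equation}\label{mult}
|\Gamma-\Gamma_0|+|\Gamma_h-\Gamma_0|\le C\eps ,
\end{equation}
and the kernels of $\Gamma$ and $\Gamma_h$ in the variable $X$ are bounded by $Ce^{-3|X|/4}$. Here we use that the kernel of $(1-e^{-p^2})/p$ is $\frac i2\,{\rm sgn}(X)\,{\rm erfc}(|X|/2)$.

We call $A$ \emph{symmetric} if it is real, has only odd harmonics, and satisfies $A(-X,-\varphi)=A(X,\varphi)$. The three multipliers preserve this class. We shall solve
\begin{equation}\label{core}
A=\Gamma A^3\quad\text{near}\quad A_0=2R_1\cos\theta_1+2R_2\cos\theta_2 .
\end{equation}

\emph{Invertibility.} We claim that $1-3\Gamma_0A_0^2$ has a uniformly bounded inverse on symmetric $L^2$ functions. With normalized measure in $\varphi$ we have $\Gamma_0=TT^*$, where
\[
Tf=\sum_{j,\pm}e^{\pm i\theta_j}[h_j(\kappa_j^2-\pa_X^2)]^{-1/2}f_j^\pm(X).
\]
It suffices to invert $1-3T^*A_0^2T$. The entries of $T^*A_0^2T$ contain products of two envelopes times $e^{i(m\cdot k)X/\eps}$, placed between two smoothing factors. Here $m\cdot k=m_1k_1+m_2k_2$, and $m\in\mathbb Z^2$ satisfies $m_1n_1+m_2n_2=0$.

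If $m\ne0$, then $m\cdot k\neq0$ by \eqref{lock}, and the Hilbert--Schmidt norm of the term tends to zero with $\eps$. The terms with $m=0$ form a fixed compact operator. A null vector of the limit operator gives a solution of the linearization of the complex form of Eq.~\eqref{nls}, with even real part and odd imaginary part. The real part vanishes by nondegeneracy. The $j$th imaginary part lies in the kernel of $h_j(\kappa_j^2-\pa_X^2)-3(R_j^2+2R_{3-j}^2)$. This kernel is spanned by the even function $R_j$, so the imaginary part vanishes too. The Fredholm alternative proves the claim.

\emph{Weights.} With $|m|=|m_1|+|m_2|$, the distance from the combination tones is measured by
\[
\varrho(n,p)=\min\{|m|+|p-m\cdot k/\eps|:\ m_1n_1+m_2n_2=n\}.
\]
This function is even and subadditive, and $|n|+|\eps p|\le C\varrho$. Let $w=(1+\sigma\varrho)^2e^{\sigma\varrho}$ with $\sigma>0$, and let $\mathcal B$ have the norm $\|w\hat A\|_{\ell^2L^2}$. We have
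\[
\|(1+\sigma\varrho)^{-2}\|^2_{\ell^2L^2}\le\sum_{m}\int(1+\sigma|m|+\sigma|p|)^{-4}dp<\infty .
\]
The Cauchy--Schwarz and Young inequalities now show that $\mathcal B$ is an algebra and embeds in $C_b(\mathbb R;H^1(\mathbb T))$, uniformly in $\eps$. Its elements are real-analytic.

Conjugation by $w$ changes multiplication by $A_0^2$ by an operator of norm at most $\|(w-1)\widehat{A_0^2}\|_{\ell^1L^1}$. This tends to zero with $\sigma$, uniformly in $\eps$. The same holds for the weight $1+\sigma|n|$. We fix $\sigma$ so small that $1-3\Gamma_0A_0^2$ is uniformly invertible on the symmetric subspaces of $\mathcal B$ and of $L^2(\mathbb R;H^1(\mathbb T))$.

\emph{Solution.} By Eq.~\eqref{nls}, the term $(j,\pm)$ of $\Gamma_0$ maps the tone $e^{\pm i\theta_j}$ of $A_0^3$ to the corresponding tone of $A_0$. Every other tone in the same harmonic is centred at a distance of order $1/\eps$ in $p$, and contributes $O(\eps^2)$. With \eqref{mult} this gives $\|A_0-\Gamma A_0^3\|_{\mathcal B}\le C\eps$. The contraction principle yields a symmetric solution of Eq.~\eqref{core} with
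\begin{equation}\label{err}
\|A-A_0\|_{\mathcal B}\le C\eps .
\end{equation}

Let $\|\cdot\|$ be the norm of $H^1(\mathbb T)$. By \eqref{err}, $\|A(X)\|\le C(e^{-|X|}+\eps)$. Equation \eqref{core} then gives
\[
\|A(X)\|\le C\int e^{-3|X-X'|/4}\big(e^{-3|X'|}+\eps^2\|A(X')\|\big)dX' .
\]
Iterating this inequality, we find that $\Phi(x,\varphi)=\eps A(\eps x,\varphi)$ satisfies
\begin{equation}\label{decay}
\|\Phi(x)\|\le C\eps e^{-\eps|x|/2}.
\end{equation}
If there are no radiation roots, then $\Gamma=\eps^2g_n$, and $U=\Phi$ solves Eq.~\eqref{harm} exactly.

\subsection{The tails}

Suppose now that radiation roots exist. All poles are then simple, and $g_n=\sum_lr_l/(\xi-\xi_l)$. Equation \eqref{harm} follows from the system
\begin{equation}\label{modes}
(D-\xi_l)y_l=r_l(U^3)_n,\qquad u_n=\sum_ly_l ,
\end{equation}
where the sum runs over the four poles of $g_n$. For a family of modes we write $\|y\|^2=\sum n^2|y_l|^2$.

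The functions $Y_l=r_l(1-\psi_l(D))(D-\xi_l)^{-1}(\Phi^3)_n$ add up to $\Phi_n$. They satisfy Eq.~\eqref{modes} up to the defect $Z_l=r_l\psi_l(D)(\Phi^3)_n$. Define
\begin{equation}\label{zeta}
M=\inf_{\rm rad}\varrho(n,\xi_l/\eps),\qquad \zeta=\eps^2e^{-\sigma M/2}.
\end{equation}
Since $\varrho(n,p)\geq M-|p-\xi_l/\eps|$, the bound on $A^3$ in $\mathcal B$ gives $\|Z(x)\|\le C\eps^3e^{-\sigma M}$. Estimate \eqref{decay} gives $\|Z(x)\|\le C\eps^3e^{-\eps|x|}$. The geometric mean of these bounds shows that $\int\|Z\|dx\le C\zeta$.

Put $y=Y+\eta$ and $U=\Phi+W$. Let $\rho=K\zeta$, where $K$ is a large constant to be chosen. Once $\eps$ is small in terms of $K$, the constants $C$ below do not depend on $K$. We first solve the modified system
\begin{equation}\label{cut}
(D-\xi_l)\eta_l=r_lf_n+Z_l,\qquad f=3\Phi^2W+3\Phi\widetilde W^2+\widetilde W^3,\qquad
\widetilde W(x)=\min\Big(1,\frac{\rho}{\|W(x)\|}\Big)W(x).
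\end{equation}
It agrees with Eq.~\eqref{modes} wherever $\|W(x)\|\le\rho$. For nonreal poles we invert $D-\xi_l$ with its decaying kernel. For radiation roots we impose $\eta_l(0)=0$, that is, we apply $i\int_0^xe^{i\xi_l(x-x')}(\cdot)\,dx'$. Summation over the poles gives
\begin{equation}\label{fix}
W=(\eps^{-2}\Gamma_h+\mathcal V)f+W_Z,\qquad \|W_Z(x)\|\le C\zeta,
\end{equation}
where $\mathcal V$ is the sum of the integrals over radiation roots, weighted by $r_l$. All these operations preserve symmetry.

Let $\mathcal E$ be the space of continuous symmetric functions with finite norm $\sup_xe^{-\eps|x|/4}\|W(x)\|$. On this space $\Gamma_h=O(1)$ and $\mathcal V=O(1/\eps)$. The operator $\Gamma_hA^2$ maps $\mathcal E$ boundedly into $L^2(dX;H^1)$, and maps the latter space boundedly into $C_b(\mathbb R;H^1)$. By \eqref{mult} and \eqref{err}, $1-3\Gamma_hA^2$ is uniformly invertible on the symmetric part of $L^2(dX;H^1)$. It is therefore uniformly invertible on $\mathcal E$.

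Among the other terms of Eq.~\eqref{fix}, $3\mathcal V\Phi^2$ has norm $O(\eps)$, and the nonlinear terms have global Lipschitz constant $C\eps^{-2}(\eps\rho+\rho^2)=O(K\eps)$. Thus Eq.~\eqref{fix} has a unique solution in $\mathcal E$, of norm at most $C\zeta$. Consequently
\[
\|f(x)\|\le C\eps^2\zeta e^{-\eps|x|/2}+C\rho^3 .
\]
Inserting this in Eq.~\eqref{cut} and using \eqref{weak} and \eqref{roots}, we obtain for all $x$
\begin{equation}\label{three}
\|\eta_{\rm weak}\|\le C\zeta,\qquad
\sum_{\rm strong}\Big(n^2+\frac{|n|}{|r_l|}\Big)|\eta_l|^2\le C\eps^4\zeta^2,\qquad
\|\eta_{\rm rad}\|\le C(\zeta+\rho^3|x|).
\end{equation}
It follows that $\|W(x)\|\le C_1\zeta$ for $|x|\le K^{-3}\zeta^{-2}$. For $K>C_1$ we have an exact solution on this strip.

\emph{Conservation law.} Let $\bar l$ label the complex conjugate pole in the same harmonic. Equation \eqref{modes} implies
\[
\frac d{dx}\frac{y_l\overline{y_{\bar l}}}{r_l}=i\big[(U^3)_n\overline{y_{\bar l}}-y_l\overline{(U^3)_n}\big].
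\]
Since $g_n=O(\xi^{-2})$ at infinity, its residues add up to zero, and so $\sum_l\xi_ly_l=Du_n$. Let $\langle\cdot\rangle$ be the mean over $\varphi$. Summing the last display over all poles with weights $\xi_l$ gives $-2\langle U^3U_x\rangle$. With weights $n$ it gives $-2\langle U^3U_\varphi\rangle=0$. The summation is legitimate because $U$ is continuous in $H^1(\mathbb T)$ and $U_x$ is continuous in $L^2(\mathbb T)$. Hence, for any real $\lambda_1,\lambda_2$, the flux
\begin{equation}\label{flux}
J=\sum_{n,l}\frac{\lambda_1\xi_l+\lambda_2n\Omega_\eps}{r_l}\,y_l\overline{y_{\bar l}}+\frac{\lambda_1}2\langle U^4\rangle
\end{equation}
is constant on every interval where Eq.~\eqref{modes} holds.

We say that \emph{the flux is definite} if, for some $\lambda_1,\lambda_2$, all radiation roots at $\eps=0$ satisfy
\begin{equation}\label{def}
\frac{\lambda_1\xi_l+\lambda_2n\Omega}{r_l}=\Big(\frac{\lambda_1}{c-v}+\lambda_2\Big)\frac{Q(c)F'(c)}{G}\geq\frac{n^2}{C}.
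\end{equation}
By the uniform expansions of Section II\,A, this bound persists for small $\eps$. By \eqref{roots}, the same coefficients are at most $Cn^2$.

Assume \eqref{def} and put $x_0=2\eps^{-1}\ln(1/\zeta)$. This point lies in the strip, because $\zeta\le\eps^2$. For $x\geq x_0$, estimate \eqref{decay} and the kernel bounds give $\|Y(x)\|\le C\eps\zeta$, and the strong part of $Y$ obeys the second bound in \eqref{three}.

Let $x\geq x_0$ be such that $\|W\|\le\rho$ on $[0,x]$. On $[x_0,x]$ the weak poles contribute $O(\eps\zeta^2)$ to $J$, because $1/r_l=O(\eps)$ for them. The strong poles and the quartic term contribute less. Conservation of $J$ therefore gives
\[
\|y_{\rm rad}(x)\|^2\le C\|y_{\rm rad}(x_0)\|^2+C\eps\zeta^2\le C\zeta^2 .
\]
Together with \eqref{three}, this yields $\|W(x)\|\le C_2\zeta$, with $C_2$ independent of $K$. Choose $K>\max(C_1,C_2)$. By continuity, $\|W(x)\|$ never reaches $\rho$ for $x\geq0$, and by symmetry the same is true for $x\le0$. The solution is exact on the whole line.

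So far $U$ is a continuous solution in the sense of distributions. Unless $Q$ has a double zero, $r_l=O(|n|^{-1/2})$ for large $n$. Each use of Eq.~\eqref{fix} then gains half a derivative in $\varphi$, with at most polynomial growth in $x$. Equation \eqref{modes} supplies the derivatives in $x$, so $U$ is smooth.

\section{The two-component vector breather}

In the variables $z$ and $t$, the leading term $\eps A_0$ is
\begin{equation}\label{vb}
U_0(z,t)=2\eps\sum_{j=1,2}R_j\big(\eps(z-Vt)\big)\cos\big[k_jz-(\om_j-\tfrac12\eps^2\kappa_j^2\om_j'')t\big].
\end{equation}
With the envelopes \eqref{sech}, this has the form and the amplitude ratio of the pulse (24) of Ref.~\cite{A23}. Section II proves the following result.

\medskip
\textbf{Theorem 1.} \emph{Assume (H1)--(H3), and let $R$ be a nondegenerate solution of Eq.~\eqref{nls} with $\kappa_j\geq1$. For all small $\eps>0$, Eq.~\eqref{gb} has a real solution $U$, periodic in time in the frame $x=z-Vt$, such that}
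\begin{equation}\label{main}
|U-U_0|\le C\eps^2,\qquad |U|\le C\big(\eps e^{-\eps|z-Vt|/2}+\zeta\big).
\end{equation}
\begin{itemize}
\item[(i)] \emph{If there are no radiation roots, then $U$ is real-analytic, and \eqref{main} holds for all $(z,t)\in\mathbb R^2$ with $\zeta=0$.}
\item[(ii)] \emph{If radiation roots exist and the flux is definite, then $U$ is a solution and satisfies \eqref{main} for all $(z,t)\in\mathbb R^2$, with $\zeta\le\eps^2$ given by \eqref{zeta}.}
\item[(iii)] \emph{Otherwise the same holds for all $t\in\mathbb R$ and $|z-Vt|\le\zeta^{-2}/C$.}
\end{itemize}
\medskip

The tail bound is far below $\eps^2$ when the combination tones avoid the radiation roots. Suppose that at $\eps=0$, for some $\tau\geq0$ and every radiation root,
\begin{equation}\label{dio}
|\xi_l-m\cdot k|\geq|m|^{-\tau}/C\qquad\text{whenever } m_1n_1+m_2n_2=n .
\end{equation}
For $|m|\le\eps^{-1/(1+\tau)}$, the displacement $O(\eps^2|m|)$ of the root is negligible in \eqref{dio}. Hence $M\geq\eps^{-1/(1+\tau)}/C$, and
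\begin{equation}\label{exp}
\zeta\le\exp\big(-\eps^{-1/(1+\tau)}/C\big).
\end{equation}
For fixed $n$, the numbers $m\cdot k$ form an arithmetic progression. So if there are finitely many radiation roots and none of them is a combination tone, \eqref{exp} holds with $\tau=0$.

We now verify the hypotheses for two classes of equations.

\subsection{Breathers without tails}

Let $P$ have two real zeros $c_-<c_+$, and suppose that
\begin{equation}\label{eight}
\alpha>0,\qquad G<0,\qquad Q\le0\ \text{on }\mathbb R,\qquad Q<0\ \text{on }[c_-,c_+].
\end{equation}
This class contains the open set $\alpha>0$, $\nu<0$, $G<0$, $\gamma^2>4\alpha\beta$, $\mu^2<4\delta\nu$. Assumption (H1) holds. The real dispersion curve is the figure eight
\[
(k,\om)=\pm k(c)\,(1,c),\qquad k(c)=\sqrt{P(c)/Q(c)},\qquad c_-\le c\le c_+ .
\]

As $v$ runs from $c_-$ to $c_+$, the quantity $\max_c(c-v)k(c)$ decreases to zero, while $\max_c(v-c)k(c)$ increases from zero. They take a common value $\Omega>0$ at exactly one velocity $v$. Let the two maxima be attained at $c_1$ and $c_2$, and put $k_j=k(c_j)$ and $\om_j=c_jk_j$.

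For this $v$, the function $d(E,\xi)$ has no real zeros with $|E|>\Omega$. It is positive there, since $d(E,0)=\alpha E^2$. The quartic $d(\Omega,\cdot)$ is thus nonnegative, and it vanishes at $k_1$ and at $-k_2$. Therefore
\begin{equation}\label{bit}
d(\Omega,\xi)=-Q(v)(\xi-k_1)^2(\xi+k_2)^2,
\end{equation}
so the line $\om=vk+\Omega$ is tangent to both lobes. On the curve we have $k\mathcal D_k+\om\mathcal D_\om=-2k^4Q(c)$, which is nonzero at the carriers. Since $d_\xi=0$ there, it follows that $\mathcal D_\om\neq0$. Thus (H2) holds with
\[
n_1=1,\qquad n_2=-1,\qquad h_j=\frac{Q(v)(k_1+k_2)^2}{Gk_j^2}>0 .
\]
There are no radiation roots, and $h_1/h_2=k_2^2/k_1^2$. Theorem 1(i) and Section II\,B give the following result.

\medskip
\textbf{Theorem 2.} \emph{Every equation \eqref{gb} in the class \eqref{eight} with $k_2^2/k_1^2\neq(2\pm\sqrt3)^3$ has a family of exact, real-analytic, exponentially localized two-component breathers. They differ from \eqref{vb} by $O(\eps^2)$ uniformly on $\mathbb R^2$. If $1/2<k_2^2/k_1^2<2$, one may take the $\sech$ envelopes \eqref{sech}.}
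\medskip

This includes the regime of Ref.~\cite{A23}, in which the two carriers are close sidebands of one wave. Indeed, the coefficients of $\xi^3$ and $\xi^0$ in \eqref{bit} give
\[
|k_1-k_2|=\frac{|Q'(v)|\,k_1k_2}{2\sqrt{\alpha|Q(v)|}} .
\]
Fix $\alpha$ and $Q$, and let $c_\pm$ approach a value $c_0\neq0$ with $Q(c_0)<0$. Then $k_j\to0$, so $k_1/k_2\to1$ and $\om_1/\om_2\to1$.

\subsection{Linearly stable equations}

Consider the equation
\begin{equation}\label{ex}
U_{tt}+15U_{zz}+12U_{zt}+3U_{zzzz}-4U_{zzzt}-3U_{zztt}=-\tfrac83(U^3)_{zz}.
\end{equation}
Here $P=c^2-12c+15$ and $Q=-3c^2+4c+3$, so (H1) holds. The discriminant of $\mathcal D$ with respect to $\om$ is $k^2(52k^4-72k^2+84)$. It is positive for real $k\ne0$, so all linear frequencies are real. At $v=0$,
\[
d(1,\xi)=(\xi-1)^2(1-10\xi-3\xi^2),\qquad d(3,\xi)=(\xi-1)^2(9-18\xi-3\xi^2).
\]
Thus (H2) holds with $k_1=k_2=\Omega=1$, $n_1=1$ and $n_2=3$. We find $h_1=h_2=9/2$, $\om_1''=-3$ and $\om_2''=3$, and the pulse is
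\begin{equation}\label{exvb}
U_0=2\eps\sech\big(\eps(z-3\eps^2t)\big)\Big\{\cos\big[z-(1+\tfrac32\eps^2)t\big]+\cos\big[z-(3-\tfrac32\eps^2)t\big]\Big\}.
\end{equation}

The function $F=c^2P/Q$ satisfies
\[
F'=-6c(c+1)(c-1)(c-3)(c-5)/Q^2 .
\]
Its critical values at $c=-1,0,1,3,5$ are $-7,0,1,9,125/13$. Only those of the carriers are odd squares, which proves (H3).

Let $q_\pm=(2\pm\sqrt{13})/3$ be the zeros of $Q$. We have $F<0$ for $c<q_-$, $F\le1$ on $[0,q_+)$, and $9\le F<25$ on $[3,5]$. Every simple real solution of $F=n^2$ with $n$ odd therefore lies in $(q_-,0)$, $(q_+,3)$ or $(5,\infty)$. On these intervals $F'<0$ and $Q/c<0$. For large $n$ these solutions tend to $q_\pm$, and $QF'\sim-n^2Q'(q_\pm)$. Hence \eqref{def} holds with $\lambda_1=1$ and $\lambda_2=0$.

Next we check \eqref{dio}. A combination tone has odd integers $n$ and $\xi=m_1+m_2$. With $c=n/\xi$,
\begin{equation}\label{arith}
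d(n,\xi)/\xi^2=P(c)+(3n^2-4n\xi-3\xi^2).
\end{equation}
If this vanishes, the rational number $c$ is an algebraic integer, and hence an odd integer. Positivity of $\xi^2=P(c)/Q(c)$ leaves $c=1,3,5,7,9$. The last three values give $\xi^2<1$, and the first two give the carriers. So no radiation root is a combination tone.

If $n$ is large and $\xi$ is within distance one of a radiation root, then $c$ is near $q_\pm$. The numbers $P(q_\pm)=16-32q_\pm/3$ are irrational, so \eqref{arith} is bounded away from zero. Its derivative in $\xi$ is $O(|n|)$ in this region. This proves \eqref{dio} with $\tau=1$.

Finally, perturb the coefficients of Eq.~\eqref{ex}. The two carriers of group velocity $v$ persist because $\om_j''\neq0$. Since $\pa E_j/\pa v=-k_j$, we have $\pa_v(E_2-3E_1)=2$ at the unperturbed equation. A small change of $v$ therefore restores $E_2=3E_1$. The critical points and the finite poles of $F$ are simple, so the sign argument above persists with $c-v$ in place of $c$ and $F/\Omega^2$ in place of $F$. Theorem 1(ii) gives the following result.

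\medskip
\textbf{Theorem 3.} \emph{For all coefficients in a neighbourhood of those of Eq.~\eqref{ex}, Eq.~\eqref{gb} has only real linear frequencies and possesses smooth solutions on $\mathbb R^2$ that differ from the two-component $\sech$ pulse \eqref{vb}, \eqref{sech} by $O(\eps^2)$, uniformly in $z$ and $t$. For Eq.~\eqref{ex} itself the pulse is \eqref{exvb}, and the tails are at most $C\exp(-\eps^{-1/2}/C)$.}

\section{Conclusion}

We have shown that the two-component vector breather \eqref{vb} is the leading term of an exact solution of the cubic Boussinesq-type equation, with an error bound that does not grow in time. The velocity and period of the solution are given by Eq.~\eqref{par}. The other real roots of the dispersion relation govern the construction far from the pulse. If there are none, the pulse is exponentially localized. If their flux is definite, the tails stay small on the whole line.

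All three parts of Theorem 1 apply to the cubic Boussinesq equation \eqref{cb} with $G<0$. In this case $F=(c-v)^2(1-c^2)$. For $0\le v<1$, the phase velocities of the carriers are the roots $c_1\in[1/\sqrt2,1)$ and $c_2=-1/(2c_1)$ of $2c^2-vc-1=0$. One finds $h_j=(2+c_j^{-2})/|G|$, so $h_2/h_1=2c_1^2\in[1,2)$ and the $\sech$ envelopes are always available. Assumption (H3) holds because $F$ has no other nonzero critical value.

Since $\pa E_j/\pa v=-k_j$, the ratio $-E_2/E_1$ increases from $1$ to $\infty$ with $v$. The locking condition \eqref{lock} therefore holds for a dense set of velocities, and each of them gives a solution at least on the strip of part (iii). For each odd $N\geq1$ there is one velocity $v_N$ with $-E_2/E_1=N$. At $v_1=0$ the breather has no tails. For $N\geq3$, the finitely many radiation roots have $c<v$, where $F'$ has the sign of $c_2-c$. Choosing the first factor in \eqref{def} to be $(c-c_2)/(c-v)$ makes the flux definite. Thus Eq.~\eqref{cb} has exact two-component pulses on all of $\mathbb R^2$ for infinitely many limiting velocities.

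The theorems do not cover every member of the family. For Eq.~\eqref{cb} with $G>0$ the numbers $h_j$ are negative. For Eq.~\eqref{ib} the group velocities $\pm(1+k^2)^{-3/2}$ of two different carriers never agree. In the class \eqref{eight}, short waves on the zero background are unstable, as they are for Eq.~\eqref{cb}. In Theorem 3 we bound the tails from above but do not decide whether they vanish. The stability of the pulses, and the existence of exact pulses with incommensurate frequencies, are not addressed here.

\end{document}
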